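\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
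\numberwithin{equation}{section}

\begin{document}

\title{Minimization of hypersurfaces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F \in \Z[x_0,\ldots,x_n]$ be a semistable form of degree~$d$ and let $p$ be a prime.
We show that for every fixed~$n$, a model of~$F$ that is minimal at~$p$ can be found in
randomized time polynomial in $d$, $\log p$ and the length of the coefficients. All minimal
models can be listed in time polynomial in these quantities and their number. This solves, at
the level of complexity, two problems left open by Elsenhans and Stoll.

The algorithms rest on a structure theorem that holds over every discrete valuation ring of
characteristic zero: each integral model can be moved in short steps to a `rigid' one, and the
rigid models lie in polynomially many small balls in the space of lattices. We also show that
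minimization is NP-hard when $n$ is allowed to grow, and that over~$\Q[t]$ it is equivalent to
Hilbert's tenth problem for~$\Q$.
\end{abstract}

\maketitle

\section{Introduction}

An equation for a hypersurface over~$\Q$ that comes out of a computation tends to have
unnecessarily bad reduction at many primes. \emph{Minimization} removes this defect: one changes
coordinates and rescales so that the equation stays integral and its invariants become as small
as possible. Koll\'ar~\cite{Kol97} developed the general theory. Algorithms for genus one models
of degree at most~$5$ are given in~\cite{CFS,Fis}.

Elsenhans and Stoll~\cite{ES} proved that a minimization step never needs weights larger
than~$2nd^{n-1}$. This gives an algorithm for all $n$ and~$d$, but it runs through a number of
cosets that is a large power of~$p$, with exponent growing with~$d$. For plane curves and cubic
surfaces they avoid this by reading off a bounded number of promising directions from the
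singularities of the reduction. They explain in~\cite[\S10]{ES} why this breaks down for quartic
surfaces and cubic threefolds: the directions move in families. They leave open the problem of
minimizing efficiently in higher dimensions, and also~\cite[\S9]{ES} that of finding all minimal
models. We give polynomial-time algorithms for both problems in every fixed dimension.

We mention two other related works. Stern and Wewers~\cite{SW} study the continuous version of
the problem on the Bruhat--Tits building and obtain an algorithm for plane curves. Chakrabarti,
Dwivedi and Saxena~\cite{CDS}, extending~\cite{HW}, solve systems of congruences modulo~$p^e$ in
randomized polynomial time when $e$ and the number of variables are fixed. Together with the
weight bound, this yields minimization in time polynomial in~$\log p$ when $n$ \emph{and}~$d$ are
fixed. It gives no polynomial bound in~$d$, since $e$ grows with~$d$.

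We now fix notation, mostly following~\cite{ES}. Let $n \ge 1$ and $d \ge 2$. Let $R$ be a
discrete valuation ring with uniformizer~$\pi$, valuation~$v$, residue field~$k$ and fraction
field~$K$ of characteristic zero. In the algorithms, $R = \Z_{(p)}$ and $\pi = p$. The valuation
of a polynomial or a matrix is the least valuation of a coefficient. Vectors are rows and
${}^T F = F(xT)$, so that ${}^S({}^T F) = {}^{ST} F$. For $w \in \Z^{n+1}$ we write
$M_w = \diag(\pi^{w_0},\ldots,\pi^{w_n})$ and $\Sigma w = w_0 + \ldots + w_n$. A form is
\emph{semistable} if some homogeneous $\SL(n+1)$-invariant of positive degree does not vanish on it.

\begin{Definition}
For a form $F$ of degree~$d$ over~$K$ and $T \in \GL(n+1,K)$, we set
\[ \mu_F(T) = v({}^T F) - \frac{d}{n+1}\, v(\det T) \,. \]
This depends only on the lattice $R^{n+1}T$, up to scaling. The lattice is \emph{minimal} for~$F$
if it maximizes~$\mu_F$. An integral form~$F$ is \emph{minimal} if $\mu_F(T) \le 0$ for all~$T$.
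\end{Definition}

Passing from $F$ to the primitive multiple of~${}^T F$ lowers the valuation of an invariant of
degree~$r$ by $r\mu_F(T)$, so this is the usual notion of minimality.

Polynomials are given by their full lists of coefficients. So for fixed~$n$, the size of~$F$ is
polynomial in~$d$ and the length of the coefficients. Running times are expected running times.

\begin{Theorem} \label{T:min}
Fix $n$. There is a probabilistic algorithm that takes a semistable form
$F \in \Z[x_0,\ldots,x_n]$, a prime~$p$ and $0 < \eps < 1$, runs in time polynomial in the size
of~$F$, $\log p$ and $\log(1/\eps)$, and returns $e \ge 0$ and an integral matrix~$T$ of
$p$-power determinant such that $p^{-e}\,{}^T F$ is integral and, with probability at
least~$1-\eps$, minimal at~$p$.

A model that is minimal at all primes can be found in the same way, given the factorization of
one integer that can be computed from~$F$ in polynomial time.
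\end{Theorem}

\begin{Theorem} \label{T:all}
Fix $n$. If a semistable form $F \in \Z[x_0,\ldots,x_n]$ has a finite number~$N$ of minimal
lattices at~$p$ up to scaling, then they can be listed, with probability at least $1-\eps$, in
time polynomial in the size of~$F$, $\log p$, $\log(1/\eps)$ and~$N$.
\end{Theorem}

The finiteness assumption holds when $F$ is stable, for example smooth of degree at least~$3$;
see~\cite[4.1.2 and 5.2.3]{Kol97}. The proofs are completed in Sections \ref{S:min}
and~\ref{S:all}. In Section~\ref{S:other} we extend both theorems to other objects, including
endomorphisms of projective space.

The main work lies in understanding the following sets, which are truncated versions of the
generalized affine Springer fibers of~\cite{GKM}.

\begin{Definition}
For $e, s \in \Z_{\ge 0}$, let $\CL(F,e,s)$ be the set of lattices $R^{n+1}T \subseteq R^{n+1}$
with $v(\det T) = s$ and $v({}^T F) \ge e$. The \emph{distance} $\dist(\Lambda,\Lambda')$ of two
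lattices is the least $r \ge 0$ such that $\pi^r\Lambda \subseteq \Lambda' \subseteq \pi^{-r}\Lambda$.
\end{Definition}

We write $\tau(j) = \max\{v(1),\ldots,v(j)\}$ and use the following constants throughout.
\begin{gather*}
 m = n(n+1)/2\,, \qquad \ell = m(m+1)\,, \qquad d' = (m+1)(n+1)d\,, \qquad \Delta = (d')^\ell\,, \\
 c = n + v(n!)\,, \qquad b = c + \tau(nd)\,, \qquad \rho = b + 2\tau(\Delta) + 1\,.
\end{gather*}

\begin{Theorem} \label{T:structure}
Let $F$ be a form of degree~$d$ over~$K$ and let $e,s \ge 0$. There is a set~$\CC$ of at most
$(s+1)^n (nd)^{O(n^4)}$ lattices with the following property. Every $\Lambda \in \CL(F,e,s)$ is
the start of a chain $\Lambda = \Lambda_0, \ldots, \Lambda_q$ in $\CL(F,e,s)$ such that
$q \le ns$, $\dist(\Lambda_i,\Lambda_{i+1}) \le c$ for all~$i$, and $\Lambda_q$ has distance at
most~$n\rho$ from an element of~$\CC$. The implied constant is absolute.
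\end{Theorem}

We prove this in Sections \ref{S:rigid} and~\ref{S:proof}. If $k$ has characteristic zero or
larger than~$\Delta$, then the two distances are $n$ and~$n(n+1)$. So once the `centers' in~$\CC$
are known, only weights of size $O(n^2)$ are needed, whatever the degree. This is our substitute
for the bounded set of directions in~\cite{ES}. We compute centers in Section~\ref{S:centers}
and search the balls around them in Section~\ref{S:ball}.

The last result, proved in Section~\ref{S:limits}, explains why we fix the dimension and why the
algorithms use a finite residue field.

\begin{Theorem} \label{T:limits} \strut
\begin{enumerate}[\upshape(1)]
\item For each prime~$p$, it is NP-hard to decide whether a semistable integral cubic form in an
      arbitrary number of variables is non-minimal at~$p$.
\item Minimality at~$t$ of semistable forms over~$\Q[t]$ is decidable if and only if Hilbert's
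      tenth problem over~$\Q$ is decidable.
\end{enumerate}
\end{Theorem}

The exponents in our running times grow quickly with~$n$. We have not implemented the algorithms
and do not claim that they compete in practice with those of~\cite{ES} where both apply.

\section{Binary forms} \label{S:binary}

The idea is easy to see when $n = 1$. Consider a binary form~$G$ over~$K$, put $f(X) = G(1,X)$,
and let $\Lambda$ have basis $[1,u]$, $[0,1]$ with $u \in K$. Then $G$ is integral with respect to
this basis exactly when $f(u+X) \in R[X]$. Assume this. There are two cases.

If even $f(u + X/\pi) \in R[X]$, then $\Lambda$ moves in a one-parameter family of lattices on
which $G$ is integral. The family has a limit, with basis $\pi[1,u]$, $\pi^{-1}[0,1]$. It has the
same determinant, $G$ is integral on it, and it is simpler in that it depends on fewer digits
of~$u$.

Otherwise $\Lambda$ is rigid. The Newton polygon of $f(u+X/\pi)$ then shows that $f$ has a
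root~$\theta$ with $v(\theta - u) > -1$. So the rigid lattices lie in at most~$d$ small balls,
located by the roots of~$f$.

In general, we replace translations by unipotent one-parameter groups, and the roots of~$f$ by
finitely many valuations of an auxiliary function field.

\section{Rigid lattices} \label{S:rigid}

Let $U$ be the group of upper triangular unipotent matrices of size~$n+1$ and $\fu$ its Lie
algebra; both have dimension~$m$. Every lattice can be written as $R^{n+1} u M_\lambda$ with
$u \in U(K)$. The vector $\lambda \in \Z^{n+1}$ is unique; we call it the \emph{type}. The
matrix~$u$ is unique up to left multiplication by~$U(R)$. We put $h(\lambda) = \sum_i i\lambda_i$.

We fix $F$, $e$, $s$, write $\CL = \CL(F,e,s)$ and consider the tuple of forms
\[ \Phi = (\pi^{-e} F, x_0, \ldots, x_n) \,. \]
A tuple~$G$ is \emph{integral on} $R^{n+1}T$ if ${}^T G$ has coefficients in~$R$. Then $\CL$
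consists of the lattices with $\Sigma\lambda = s$ on which $\Phi$ is integral. Their types have
nonnegative entries, so at most $(s+1)^n$ types occur, and $0 \le h(\lambda) \le ns$.

The following lemma constructs the limit of a family of lattices. It is an explicit form of the
closure relations for semi-infinite orbits in the affine Grassmannian~\cite[\S3]{MV}.

\begin{Lemma} \label{L:limit}
Let $G$ be a tuple of forms over~$K$. Let $\gamma \in U(K[a]) \setminus U(R[a])$ satisfy
$\gamma(0) = 1$, and assume that ${}^\gamma G$ and $\pi^c\gamma^{\pm 1}$ have coefficients
in~$R[a]$. Then $G$ is integral on a lattice~$\Lambda'$ with $\dist(R^{n+1},\Lambda') \le c$ whose
type~$\lambda'$ satisfies $\Sigma\lambda' = 0$ and $h(\lambda') < 0$.
\end{Lemma}

\begin{proof}
Let $z = 1/a$, $A = R[z]_{(\pi,z)}$, $A' = A[1/\pi]$ and $A'' = A_{(\pi)}$. Then
$A' \cap A'' = A$ and $R[a] \subseteq A''$. Consider the $A$-module
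\[ M = (A')^{n+1} \cap (A'')^{n+1}\gamma \,. \]
It lies between $\pi^c A^{n+1}$ and $\pi^{-c} A^{n+1}$. So it is finitely generated, and its
image $\Lambda' = M(0)$ under $z \mapsto 0$ is a lattice at distance at most~$c$ from~$R^{n+1}$.
Since $z$ is a unit in~$A''$, the kernel of $M \to \Lambda'$ is~$zM$. By Nakayama's Lemma, any
lift of a basis of~$\Lambda'$ generates~$M$, and hence is a basis. Let $S$ be a matrix whose rows
form such a basis. We have $MA' = (A')^{n+1}$. We also have $MA'' = (A'')^{n+1}\gamma$, because
the rows of $z^r\gamma$ are in~$M$ for large~$r$. Therefore
\[ S \in \GL(n+1,A') \qquad\text{and}\qquad S = B\gamma \quad\text{with } B \in \GL(n+1,A'') \,. \]
It follows that $\det S \in A^\times$ and that ${}^S G = {}^B({}^\gamma G)$ has coefficients
in $A' \cap A'' = A$. Setting $z = 0$ shows that $\Sigma\lambda' = 0$ and that $G$ is integral
on~$\Lambda'$.

Let $M_i \subseteq M$ and $\Lambda'_i \subseteq \Lambda'$ consist of the vectors whose first $i$
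entries vanish. The same argument, applied to a lower right block of~$\gamma$, shows that
$M_i(0)$ is a lattice with unit determinant in~$K^{n+1-i}$. As $M_i(0) \subseteq \Lambda'_i$, we
get $\lambda'_i + \ldots + \lambda'_n \le 0$. Summing over $1 \le i \le n$ gives $h(\lambda') \le 0$.

Suppose that $h(\lambda') = 0$. Then $M_i(0) = \Lambda'_i$ for all~$i$, so we can choose $S$ upper
triangular. Its diagonal entries are units in~$A'$ and in~$A''$, so we can scale the rows to have
$S \in U(A')$ and $B \in U(A'')$. We show by induction on $j-i > 0$ that $\gamma_{ij} \in R[a]$,
which is a contradiction. By the inductive hypothesis,
\[ S_{ij} - \gamma_{ij} = \sum_{i < l \le j} B_{il}\gamma_{lj} \in A'' \,. \]
So for large~$r$ we have $z^r(S_{ij} - \gamma_{ij}) \in A \subseteq R[[z]]$. Since
$S_{ij} \in K[[z]]$ and $\gamma_{ij} \in z^{-1}K[z^{-1}]$, the coefficients of~$\gamma_{ij}$ lie
in~$R$.
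\end{proof}

For $\xi \in \fu$ let $D_\xi = \sum_{i,j} \xi_{ij}\, x_i\, \partial/\partial x_j$. Then
\begin{equation} \label{E:exp}
 {}^{\exp(a\xi/\pi)} G = \sum_{j=0}^{nd} \frac{D_\xi^j G}{\pi^j j!}\, a^j
\end{equation}
for every tuple~$G$ of forms of degree at most~$d$. We call $\xi \in \fu(K)$ \emph{primitive} if
$v(\xi) = 0$.

\begin{Definition}
A lattice $R^{n+1} u M_\lambda \in \CL$ is \emph{rigid} if, with $G = {}^{uM_\lambda}\Phi$, there is
no primitive~$\xi$ for which \eqref{E:exp} has coefficients in~$R[a]$.
\end{Definition}

Changing $u$ conjugates $\xi$ by an element of~$U(R)$, so this is well-defined.

\begin{Corollary} \label{C:chain}
Every lattice in~$\CL$ is joined to a rigid one by a chain in~$\CL$ with at most $ns$ steps, each
of length at most~$c$.
\end{Corollary}

\begin{proof}
If $R^{n+1}uM_\lambda$ is not rigid, then Lemma~\ref{L:limit} applies to
$G = {}^{uM_\lambda}\Phi$ and a suitable $\gamma = \exp(a\xi/\pi)$. The lattice
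$\Lambda' u M_\lambda$ is in~$\CL$ and has type $\lambda + \lambda'$. So $h$ has decreased.
\end{proof}

\section{Proof of Theorem~\ref{T:structure}} \label{S:proof}

It remains to locate the rigid lattices. We fix a type~$\lambda$, set $\Psi = {}^{M_\lambda}\Phi$,
and call $u^0 \in U(K)$ rigid if $R^{n+1}u^0M_\lambda$ is a rigid lattice in~$\CL$.

Let $L$ be the function field over~$K$ of $U \times \fu^m$. This is an affine space of
dimension~$\ell$, whose generic point we write as $(u,\xi_1,\ldots,\xi_m)$. A \emph{test} is a
pair $(j,\kappa)$, where $0 \le j < nd$ and $\kappa$ is the linear form that extracts one
coefficient of one member of a tuple of the same shape as~$\Phi$. Given tests $(j_i,\kappa_i)$ for
$1 \le i \le m$, we define
\[ g_i = \frac{\kappa_i\bigl(D_{\xi_i}^{j_i}({}^u\Psi)\bigr)}{\pi^{j_i} j_i!} \,, \]
and we let $y = (y_1,\ldots,y_\ell)$ consist of $g_1,\ldots,g_m$ and the coordinates of
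$\xi_1,\ldots,\xi_m$. We call $y$ a \emph{test system} if its Jacobian determinant is not zero. In
this case the derivations $\partial/\partial y_l$ of~$L$ are defined, and we put
\[ \omega_l = \frac{\partial u}{\partial y_l}\, u^{-1} \in \fu(L) \,. \]
The first step says that near a rigid point, $u$ varies slowly in terms of some test system.

\begin{Lemma} \label{L:tests}
If $u^0$ is rigid, then there are a test system~$y$ and a $K$-point
$P = (u^0,\xi_1^0,\ldots,\xi_m^0)$ such that the Jacobian determinant of~$y$ does not vanish
at~$P$, $y(P) \in R^\ell$, and $v(\omega_l(P)) \ge -b$ for all~$l$.
\end{Lemma}

\begin{proof}
The tuple $G = {}^{u^0}\Psi$ is integral. For primitive~$\xi$, let $j+1$ be the least exponent
of~$a$ whose coefficient in~\eqref{E:exp} is not integral, and choose~$\kappa$ so that it takes a
non-integral value on this coefficient. Define a linear form on~$\fu(K)$ by
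\[ \varphi_\xi(\zeta) = \frac{\kappa(D_\xi^j D_\zeta G)}{\pi^j j!} \,. \]
Then $\varphi_\xi(\xi)$ is $\pi(j+1)$ times an element of negative valuation, so
$v(\varphi_\xi(\xi)) \le \tau(nd)$.

The $\varphi_\xi$ have bounded denominators and no nontrivial common zero. They therefore generate
a free $R$-module of rank~$m$. As $R$ is local, we can pick a basis
$\varphi_1,\ldots,\varphi_m$ among them. Every nonzero $\zeta$ is a multiple of a
primitive~$\xi$, and $\varphi_\xi$ is an $R$-linear combination of the~$\varphi_i$. Hence
\begin{equation} \label{E:inj}
 v(\zeta) \ge \min_i v(\varphi_i(\zeta)) - \tau(nd) \qquad\text{for all } \zeta \in \fu(K) \,.
\end{equation}
Let $\xi_i^0$ and $(j_i,\kappa_i)$ be the data that define~$\varphi_i$. By the minimality of the
exponents, $y(P)$ is integral. At~$P$ we have
\begin{equation} \label{E:dg}
 dg_i = \varphi_i(du\, u^{-1}) + \psi_i(d\xi_i)
\end{equation}
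with linear forms~$\psi_i$. In particular, the Jacobian matrix of~$y$ is invertible at~$P$.

We claim that $v(\psi_i(\zeta)) \ge -c$ for $\zeta \in \fu(R)$. Write $\xi = \xi_i^0$. The
derivative of $\exp(a\xi/\pi)$ with respect to~$\xi$ in the direction~$\zeta$ is
$\Theta \exp(a\xi/\pi)$, where
\[ \Theta = \sum_{r=1}^{n} \frac{a^r}{\pi^r r!} \ad(\xi)^{r-1}\zeta \in \pi^{-c} a\, \fu(R[a]) \,. \]
So $\psi_i(\zeta)$ is obtained by applying~$\kappa_i$ to the coefficient of~$a^{j_i}$ in
$D_\Theta({}^{\exp(a\xi/\pi)}G)$. This involves only terms of~\eqref{E:exp} with $j < j_i$, and
these are integral. The claim follows.

Evaluating~\eqref{E:dg} on $\partial/\partial y_l$ now gives $v(\varphi_i(\omega_l(P))) \ge -c$
for all~$i$. We conclude by~\eqref{E:inj}.
\end{proof}

The next lemma controls wild ramification; it needs characteristic zero. Estimates of this kind
go back to Dwork and Robba~\cite{DR}.

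\begin{Lemma} \label{L:deriv}
Let $L'$ be an extension of degree at most~$\Delta$ of $E = K(t_1,\ldots,t_\ell)$, let $\eta$ be a
valuation of~$L'$ extending the Gauss valuation of~$E$, and let $\partial = \partial/\partial t_1$.
Then $\eta(\partial z) \ge \eta(z) - 2\tau(\Delta)$ for all $z \in L'$.
\end{Lemma}

\begin{proof}
Extend $\eta$ and~$\partial$ to an algebraic closure of~$E$. We say that an algebraic extension
of~$E$ has \emph{loss}~$\alpha$ if $\eta(\partial z) \ge \eta(z) - \alpha$ holds on it. Clearly
$E$ has loss~$0$. So does its strict henselization, since derivations extend to \'etale algebras
and $\pi$ remains a uniformizer. The maximal tamely ramified extension~$E^t$ is obtained from the
strict henselization by adjoining roots of~$\pi$. These are killed by~$\partial$, and the
valuation of $\sum_{0 \le i<r} z_i\pi^{i/r}$ is the least valuation of a term. So $E^t$ has
loss~$0$. This finishes the proof if $k$ has characteristic zero.

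If $k$ has characteristic~$p$, then the absolute Galois group of~$E^t$ is a pro-$p$ group. Hence
$E^t$ contains a primitive $p$th root of unity~$\zeta$, and $L'E^t/E^t$ is a tower of $r$ cyclic
extensions of degree~$p$, with $p^r \le \Delta$. Let $E_2/E_1$ be one of them, with Galois group
generated by~$\sigma$, and suppose that $E_1$ has loss~$\alpha$. Each $z \in E_2$ is the sum of
the elements $z_i = p^{-1}\sum_j \zeta^{-ij}\sigma^j(z)$ for $0 \le i < p$. Since $E_1$ is
henselian, $\sigma$ preserves~$\eta$, so $\eta(z_i) \ge \eta(z) - v(p)$. Moreover
$z_i^p \in E_1$, so for $z_i \ne 0$,
\[ \eta\Bigl(\frac{\partial z_i}{z_i}\Bigr)
   = \eta\Bigl(\frac{\partial (z_i^p)}{p\,z_i^p}\Bigr) \ge -\alpha - v(p) \,. \]
Thus $E_2$ has loss $\alpha + 2v(p)$, and $L'E^t$ has loss $2v(p^r) \le 2\tau(\Delta)$.
\end{proof}

For a test system~$y$, let $\CG_y \subset L$ consist of the~$y_l$ and the coordinates of
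the~$\pi^b\omega_l$. This set has at most $\ell(m+1)$ elements. The $g_i$, their derivatives with
respect to the coordinates of~$\xi_i$, and their derivatives along the vector fields
$u \mapsto \zeta u$ all have degree at most $(n+1)d$. By Cramer's Rule, the coordinates of
the~$\omega_l$ are fractions with numerators and a common denominator of degree at most
$m(n+1)d$. So the elements of~$\CG_y$ and all polynomials of degree at most~$1$ in~$u$ can be
written over this denominator with numerators of degree at most~$d'$. If
$t = (t_1,\ldots,t_\ell)$ are algebraically independent functions of this kind, then B\'ezout's
Theorem gives
\begin{equation} \label{E:bezout}
 [L : K(t)] \le \Delta \,.
\end{equation}

\begin{Definition}
A valuation of~$L$ is \emph{distinguished} if it extends the Gauss valuation of~$K(t)$ for some
test system~$y$ and some algebraically independent $t_1,\ldots,t_\ell \in \CG_y$.
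\end{Definition}

By~\eqref{E:bezout}, the number of distinguished valuations is at most
\begin{equation} \label{E:count}
 \Bigl(nd\Bigl(\binom{n+d}{n} + n + 1\Bigr)\Bigr)^m \binom{\ell(m+1)}{\ell}\, \Delta
   = (nd)^{O(n^4)} \,.
\end{equation}
For a valued extension $(L',\eta)$ of~$K$ and $r \ge 0$, we define the group
\[ U_r(L',\eta) = \{w \in U(L') : \eta(w_{ij}) \ge -r(j-i) \text{ for all } i<j\} \,. \]

\begin{Proposition} \label{P:near}
If $u^0$ is rigid, then there is a distinguished valuation~$\eta$ such that the generic
matrix~$u$ satisfies $u\,(u^0)^{-1} \in U_\rho(L,\eta)$.
\end{Proposition}

\begin{proof}
Take $y$ and~$P$ from Lemma~\ref{L:tests}. Let $\delta = \diag(1,\pi^{-\rho},\ldots,\pi^{-n\rho})$,
so that conjugation by~$\delta$ multiplies the $(i,j)$ entry of a matrix by~$\pi^{\rho(j-i)}$. Put
\[ \tilde u = \delta\, u\, (u^0)^{-1} \delta^{-1} \,, \]
and let $B \subset L$ be the $R$-algebra generated by~$\CG_y$ and the entries of~$\tilde u$. Its
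fraction field is~$L$. Evaluation at~$P$ is a homomorphism $B \to R$, so $\pi$ is not a unit
in~$B$. Let $\fp$ be a minimal prime over~$\pi B$. It has height~$1$, so by the dimension
formula~\cite[Theorem~15.6]{Mats}, $B/\fp$ has transcendence degree~$\ell$ over~$k$. Choose
$t_1,\ldots,t_\ell$ among the given generators of~$B$ that are algebraically independent
modulo~$\fp$, and choose a valuation~$\eta$ of~$L$ whose ring dominates~$B_\fp$. Suitably
normalized, $\eta$ extends the Gauss valuation of~$K(t)$. We have $\eta(\tilde u) \ge 0$, which
means that $u\,(u^0)^{-1} \in U_\rho(L,\eta)$.

It remains to show that all the $t_i$ lie in~$\CG_y$. Suppose instead that $t_1$ is an entry
of~$\tilde u$, and let $\partial = \partial/\partial t_1$. By~\eqref{E:bezout} and
Lemma~\ref{L:deriv}, $\eta(\partial y_l) \ge -2\tau(\Delta)$ for all~$l$. The chain rule gives
\[ \partial\tilde u = \sum_l (\partial y_l)\, (\delta\omega_l\delta^{-1})\, \tilde u \,. \]
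Since $\omega_l$ is strictly upper triangular and $\eta(\omega_l) \ge -b$, we obtain
$\eta(\partial\tilde u) \ge -2\tau(\Delta) + \rho - b = 1$. But one entry of~$\partial\tilde u$ is
$\partial t_1 = 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
For a given~$\eta$, the set of $u^0 \in U(K)$ with $u\,(u^0)^{-1} \in U_\rho(L,\eta)$ is either
empty or a single coset $U_\rho(K,v)\,u^*$. For $u^0$ in this coset, $R^{n+1}u^0M_\lambda$ has
distance at most~$n\rho$ from $R^{n+1}u^*M_\lambda$. Let $\CC$ consist of one such lattice
$R^{n+1}u^*M_\lambda$ for each type and each distinguished valuation that gives a coset. The
theorem now follows from Corollary~\ref{C:chain}, Proposition~\ref{P:near} and~\eqref{E:count}.
\end{proof}

\section{Computation of the centers} \label{S:centers}

From here through Section~\ref{S:other}, $R = \Z_{(p)}$ and $n$ is fixed. All polynomials will
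have a bounded number of variables. We use that linear systems over~$\Q$ can be solved in
polynomial time and that roots of polynomials over~$\F_p$ can be found in expected polynomial
time. We begin with two standard tools.

\begin{Lemma} \label{L:relation}
Fix~$r$. Given $r+1$ rational functions over~$\Q$ in $r$ variables, with numerators and a common
denominator of degree at most~$D$, one can find in polynomial time a nonzero polynomial relation
of degree at most $(r+1)D^r$ between them.
\end{Lemma}

\begin{proof}
Let $q = (r+1)D^r$. After clearing denominators, a relation of degree at most~$q$ is a solution of
a homogeneous linear system with $\binom{q+r+1}{r+1}$ unknowns and $\binom{qD+r}{r}$ equations. We
have $\binom{qD+r}{r} \le D^r\binom{q+r}{r} < \binom{q+r+1}{r+1}$.
\end{proof}

\begin{Lemma} \label{L:roots}
Let $t$ be a fixed, possibly empty, tuple of variables, $0 \ne P \in \Z[t][Y]$ and $r \in \Z$.
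Let $\eta$ extend the $p$-adic Gauss valuation to an algebraic closure of~$\Q(t)$. There are at
most $\deg_Y P$ classes $a \in \Q/p^rR$ such that $\eta(\theta - a) \ge r$ for some root~$\theta$
of~$P$. They do not depend on~$\eta$ and can be found in time polynomial in the size of~$P$, $|r|$
and~$\log p$.
\end{Lemma}

\begin{proof}
Scale $P(a + p^jY)$ to be primitive and reduce it modulo~$p$. By Gauss's Lemma, the degree in~$Y$
of the reduction is the number of roots with $\eta(\theta - a) \ge j$. Call the class $a + p^jR$
occupied if this number is positive. For each~$j$, at most $\deg_Y P$ classes are occupied. The
occupied classes modulo~$p^{j+1}$ inside $a + p^jR$ come from roots in~$\F_p$ of the reduction. So
we can proceed digit by digit. We start from $a = 0$ and $j = \min\{r,-v(P_0)\}$, where $P_0$ is
the leading coefficient of~$P$.
\end{proof}

\begin{Proposition} \label{P:centers}
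For each type~$\lambda$ one can compute, in time polynomial in the size of~$F$, $e$, $s$
and~$\log p$, a list of matrices $u^* \in U(\Q)$ such that every rigid~$u^0$ lies in one of the
cosets $U_\rho(\Q,v)\,u^*$.
\end{Proposition}

\begin{proof}
We run through the polynomially many test systems~$y$ and tuples~$t$ in~$\CG_y$, and check
algebraic independence with the Jacobian criterion. For each~$t$, we start with the list
consisting of $u^* = 1$ and treat the $m$ positions $(i,j)$ in order of increasing $j-i$. For each
$u^*$ in the current list, Lemma~\ref{L:relation} provides a nonzero $P \in \Z[t][Y]$ that has the
$(i,j)$ entry of $w = u\,(u^*)^{-1}$ as a root. We replace $u^*$ by the matrices
$(1 + aE_{ij})u^*$, where $E_{ij}$ is the matrix unit and $a$ runs through representatives of the
classes from Lemma~\ref{L:roots} for $r = -\rho(j-i)$. There are only $m$ rounds, so this takes
polynomial time.

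Let $u^0$ be rigid, take $\eta$ from Proposition~\ref{P:near}, and consider the corresponding~$t$.
We claim that after each round, the list contains some~$u^*$ for which $w$ satisfies the
inequalities defining $U_\rho(L,\eta)$ at all positions treated so far. Suppose this holds before
the round for~$(i,j)$. Write $w = w'q$ with $w' = u\,(u^0)^{-1} \in U_\rho(L,\eta)$ and
$q = u^0(u^*)^{-1} \in U(\Q)$. Then $q = (w')^{-1}w$ satisfies the inequalities at all positions
closer to the diagonal than~$(i,j)$. Expanding the product~$w'q$ gives
$\eta(w_{ij} - q_{ij}) \ge -\rho(j-i)$. So one of our values~$a$ satisfies
$\eta(w_{ij} - a) \ge -\rho(j-i)$. For this value, $w$ is replaced by $w(1 - aE_{ij})$. This
corrects the $(i,j)$ entry and otherwise changes only entries farther from the diagonal, which
proves the claim. After the last round, $w$ and hence $q$ lie in $U_\rho(L,\eta)$.
\end{proof}

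\section{Searching a ball of bounded radius} \label{S:ball}

When $p$ is large, even a ball of radius~$1$ contains too many lattices to try them all. The
conditions that we have to test in it are congruences modulo high powers of~$p$, but they depend
only on boundedly many digits of the unknowns. We use this to bound the length of a sequence of
dilatations as in N\'eron's smoothening process~\cite[Chapter~3]{BLR}. The result is related
to~\cite{CDS}, where the modulus itself is a fixed power of~$p$.

\begin{Proposition} \label{P:sample}
Fix $m, r \ge 1$. Let $f_1,\ldots,f_q \in \Q[z_1,\ldots,z_m]$ be such that, whenever
$z^0 \in \Z^m$ and $f_i(z^0) \in R$ for all~$i$, we have $f_i(z^0 + p^rX) \in R[X_1,\ldots,X_m]$
for all~$i$. Let $S \subseteq (\Z/p^r\Z)^m$ be the set of classes of such~$z^0$. There is a
probabilistic procedure, running in time polynomial in the size of the~$f_i$ and~$\log p$, that
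returns one element of~$S$ or nothing. Each element of~$S$ is returned with probability at least
$1/(Q\,\#S)$, where $Q$ is polynomially bounded in~$q$ and the degrees of the~$f_i$.
\end{Proposition}

\begin{proof}
\emph{The procedure.} We build a tree of depth at most~$mr$. Its nodes are tuples
$y = (y_1,\ldots,y_m)$ of algebraically independent elements of~$\Q[z]$, and its root is $y = z$.
At each node, Lemma~\ref{L:relation} gives nonzero relations $P_i(y,f_i) = 0$ and
$P'_i(y,z_i) = 0$. We obtain the children of~$y$ as follows. Take a nonzero coefficient of
some~$P_i$ with respect to the last variable and scale it to a primitive polynomial~$H$ over~$\Z$
in $m$ variables. Take an iterated partial derivative~$g$ of~$H$ (possibly $H$ itself) and an
index~$j$ with $\partial_j g \ne 0$. Replace $y_j$ by $g(y)/p$.

Since the depth is bounded, the tree can be built in polynomial time. There is a bound~$E$,
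polynomial in $q$ and the degrees of the~$f_i$, for the number of nodes and the degrees of all
$y_i$, $P_i$ and~$P'_i$. We will assume that $p$ exceeds a certain polynomial in~$E$; in
particular, $p > 2mE$. For smaller~$p$, it is enough to test a random class modulo~$p^r$.

Now choose a node~$y$ and a vector $\beta \in \{0,\ldots,p^{2mr+2}-1\}^m$ uniformly at random. If
some $P'_i(\beta,Y)$ is the zero polynomial, give up. Otherwise, list for each~$i$ the classes
in $\Z/p^r\Z$ that Lemma~\ref{L:roots} finds for $P'_i(\beta,Y)$, and pick one at random, if there
is any. Return the resulting vector if it belongs to~$S$.

\emph{A good node.} Fix $z^0$ representing an element of~$S$. Let $\nu$ be the Gauss valuation
of~$\Q(z)$ with respect to $X = (z - z^0)/p^r$. We construct a path down the tree and, for its
node~$y$ at depth~$l$, a ring~$B$ with the following properties:
\begin{itemize}
\item $R[z] \subseteq B \subset \Q(z)$, $B[1/p]$ is a localization of~$\Q[z]$, and $\nu \ge 0$ on~$B$;
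\item $B$ is \'etale over~$R[y]$, and $\det(\partial z/\partial y) \in p^l B^\times$.
\end{itemize}
At the root, $B = R[z]$. These properties imply that $y \in R[X]^m$ and that
\begin{equation} \label{E:jac}
 \nu\bigl(\det(\partial y/\partial X)\bigr) = mr - l \,,
\end{equation}
so they force $l \le mr$. Let $\fq$ be the prime ideal of~$B$ on which $\nu > 0$. We stop if all
$f_i$ lie in~$B_\fq$.

Otherwise take $f_i \notin B_\fq$ and the least $a \ge 1$ with $f = p^af_i \in B_\fq$. Then
$f \notin pB_\fq$, and $f \in \fq B_\fq$ because $\nu(f_i) \ge 0$. After scaling, the
relation~$P_i$ reads $\sum_j c_jH_j(y)f^j = 0$, with primitive~$H_j$ and with $c_j \in R$ not all
divisible by~$p$. Let $H = H_j$ for the least~$j$ such that $c_j$ is a unit. The ring
$B_\fq/pB_\fq$ is regular local, hence a domain. Cancelling~$f^j$ in it shows that $H(y) \in \fq$.
On the other hand $\deg H < p$, so some iterated derivative of~$H$ is a nonzero constant
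modulo~$p$. Hence there are an iterated derivative~$g$ of~$H$ and an index~$j$ with
\[ g(y) \in \fq \qquad\text{and}\qquad (\partial_j g)(y) \notin \fq \,. \]
Let $y'$ be the corresponding child. The ring $B[1/(\partial_j g)(y)]$ is \'etale over the
polynomial ring in $g(y)$ and the $y_i$ with $i \ne j$. Let $B'$ be its base change under
$g(y) = py'_j$. Then $B'$ is \'etale over~$R[y']$, so it is flat over~$R$ and equals
$B[1/(\partial_j g)(y),\, g(y)/p]$. Since $\nu(g(y)) \ge 1$, it has the required properties for
depth $l+1$. So the construction stops at some depth $l \le mr$. From now on, $y$ and~$B$ belong
to this final node.

\emph{The set $S$ is large.} Let $V$ be the component of the smooth scheme $\Spec B/pB$ that
contains~$\fq$. It has a point over~$\F_p(X)$, so it is geometrically irreducible, of
dimension~$m$. By construction, $\Spec B/pB$ is the subset of affine $(m+l)$-space defined by $l$
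equations $g = 0$ and $l$ inequations $\partial_j g \ne 0$, all of degree at most~$E$. So $V$ is
obtained from a variety of degree $D \le E^{mr}$ by removing a hypersurface section of degree at
most~$mrE$. By~\cite[Theorem~7.1]{CM}, a geometrically irreducible affine variety over~$\F_p$ of
dimension~$m$ and degree~$D$ has at least $p^m - D^2p^{m-1/2} - 5D^{13/3}p^{m-1}$ rational points
when $p > 2(m+1)D^2$. The hypersurface section has at most $mrEDp^{m-1}$ points. Our assumption
on~$p$ therefore gives $\#V(\F_p) \ge p^m/2$.

The $f_i$ have no poles on the generic fiber of the normal scheme~$\Spec B$ or along~$V$. So they
are integral at all $\Z_p$-points that reduce into~$V$. The residue disk of each point
of~$V(\F_p)$ maps under~$z$ to a subset of~$\Z_p^m$ of measure $p^{-m-l}$, and these subsets are
disjoint. They lie in the preimage of~$S$, since $\Z^m$ is dense in~$\Z_p^m$. Hence
\begin{equation} \label{E:large}
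 \#S \ge p^{mr-l}/2 \,.
\end{equation}

\emph{The probability of finding $z^0$.} Let $\Omega$ be the set of $X \in \Z_p^m$ at which
$\det(\partial y/\partial X)$ has valuation exactly $mr-l$. By~\eqref{E:jac} and the
Schwartz--Zippel Lemma, $\Omega$ has measure at least~$1/2$. By B\'ezout's Theorem, $y$ is at most
$E^m$-to-one on~$\Omega$. So $y(\Omega)$ has measure at least $p^{l-mr}/(2E^m)$. With at least this
probability, $\beta$ is congruent modulo~$p^{2mr+1}$ to a point of~$y(\Omega)$. Hensel's Lemma then
gives $z \in z^0 + p^r\Z_p^m$ with $y(z) = \beta$, and $z_i$ is a root of $P'_i(\beta,Y)$.

The top digits of~$\beta$ are still free. By the Schwartz--Zippel Lemma over~$\Q$, the leading
coefficients of the~$P'_i$ are all nonzero at~$\beta$ with conditional probability at least~$1/2$.
We then pick the class of~$z^0$ with probability at least~$E^{-m}$. Taking into account the choice
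of the node and using~\eqref{E:large}, we find~$z^0$ with probability at least
\[ \frac{p^{l-mr}}{4E^{2m+1}} \ge \frac{1}{8E^{2m+1}\,\#S} \,. \qedhere \]
\end{proof}

\begin{Corollary} \label{C:ball}
Let $G$ be a tuple of forms over~$\Q$ of the same shape as~$\Phi$. Let $N$ be the number of
lattices $R^{n+1}w$ with $w \in U_{2\rho}(\Q,v)$ on which $G$ is integral. With error probability
at most~$\eps$, one can find such a lattice (if $N > 0$) in time polynomial in the size of~$G$,
$\log p$ and $\log(1/\eps)$. One can find all of them in time polynomial in these quantities
and~$N$.
\end{Corollary}

\begin{proof}
Write $w_{ij} = p^{-2\rho(j-i)}z_{ij}$. This identifies the group $U_{2\rho}(\Q,v)$ with~$U(R)$.
Let $r = 2n\rho$. Replacing $z$ by $z + p^rX$ multiplies $w$ on the left by an element
of~$U(R[X])$. So the coefficients $f_i(z)$ of~${}^wG$ satisfy the hypothesis of
Proposition~\ref{P:sample}.

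If $p \le \Delta$, then $p^\rho \le n!\,nd\,\Delta^{n+3}$, and we can test all classes
modulo~$p^r$. If $p > \Delta$, then $r = 2n(n+1)$ is fixed and the proposition applies. The
lattices correspond to cosets of a subgroup of $U(\Z/p^r\Z)$, which all have the same size. So one
run returns each of the $N$ lattices with probability at least $1/(QN)$. If $j < N$ of them are
known, then a new one appears with probability at least $(N-j)/(QN) \ge 1/(Q(j+1))$. We stop after
$\lceil Q(j+1)\log(2(j+1)^2/\eps) \rceil$ consecutive runs without a new lattice. The probability
of stopping too early is at most $\sum_j \eps/(2(j+1)^2) < \eps$.
\end{proof}

\section{Effective minimization} \label{S:min}

We first combine the preceding sections.

\begin{Proposition} \label{P:search}
With error probability at most~$\eps$, one can find an element of $\CL(F,e,s)$, if there is one,
in time polynomial in the size of~$F$, $e$, $s$, $\log p$ and $\log(1/\eps)$. One can list
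$\CL(F,e,s)$ in time polynomial in these quantities and its cardinality.
\end{Proposition}

\begin{proof}
For each type~$\lambda$ and each $u^*$ from Proposition~\ref{P:centers}, apply
Corollary~\ref{C:ball} to $G = {}^{u^*M_\lambda}\Phi$. Each solution~$w$ gives a lattice
$R^{n+1}wu^*M_\lambda$ in~$\CL$, and every rigid lattice arises in this way. By
Corollary~\ref{C:chain}, there is a rigid lattice unless $\CL$ is empty. This proves the first claim.

For the second claim, we list all these solutions. By Corollary~\ref{C:chain}, it then suffices to
add repeatedly all members of~$\CL$ within distance~$c$ of a known member $R^{n+1}T$. These have
the form $R^{n+1}wM_{\lambda'}T$ with $|\lambda'_i| \le c \le 2n$, $\Sigma\lambda' = 0$ and
$v(w) \ge -2c$. In particular $w \in U_{2\rho}(\Q,v)$, so Corollary~\ref{C:ball} finds them. We
store each lattice by its Hermite normal form, whose entries are integers between $0$ and~$p^s$.
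We allow error probability $\eps/(2j^2)$ in the $j$th call.
\end{proof}

Next we bound~$s$. For an exponent vector~$i$ of degree~$d$, let
$l_i(w) = \langle i,w \rangle - \frac{d}{n+1}\Sigma w$. By the theory of elementary divisors,
every lattice is, up to scaling, of the form $R^{n+1}M_wT$ with $w \in \Z_{\ge 0}^{n+1}$ and
$T \in \SL(n+1,R)$. Writing ${}^TF = \sum_i a_i(T)x^i$, we have
\begin{equation} \label{E:mu}
 \mu_F(M_wT) = \min_i \bigl(v(a_i(T)) + l_i(w)\bigr) \,.
\end{equation}
The following lemma is a variant of the argument in~\cite[\S5]{ES}, with a cruder constant. Let
$s_0 = (n+1)^2\,n!\,((n+1)d)^n$.

\begin{Lemma} \label{L:weights}
Every $w \in \Z_{\ge 0}^{n+1}$ is a sum $w^{(0)} + \ldots + w^{(q)}$ of vectors in
$\Z_{\ge 0}^{n+1}$ with $\Sigma w^{(j)} \le s_0$, such that for each~$i$, $l_i(w^{(0)})$ has the
same sign ($+$, $-$ or~$0$) as~$l_i(w)$, and each other $l_i(w^{(j)})$ has this sign or vanishes.
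\end{Lemma}

\begin{proof}
Consider the cone of all $w' \in \R_{\ge 0}^{n+1}$ such that each $l_i(w')$ vanishes or has the
sign of~$l_i(w)$. By Cramer's Rule, its extremal rays are spanned by integral vectors with entries
at most $n!((n+1)d)^n$. By Carath\'eodory's Theorem, $w = \sum_j c_jr_j$ with at most $n+1$ such
vectors~$r_j$ and $c_j > 0$. Split off $\lceil c_j \rceil - 1$ copies of each~$r_j$. The
remainder~$w^{(0)}$ is integral and involves each~$r_j$ with a coefficient in~$(0,1]$.
\end{proof}

\begin{Corollary} \label{C:bounds}
Let $F \in \Z[x_0,\ldots,x_n]$ be semistable.
\begin{enumerate}[\upshape(1)]
\item $F$ is non-minimal at~$p$ if and only if $\CL(F,\lfloor ds/(n+1) \rfloor + 1,s)$ is nonempty
      for some $s \le s_0$.
\item One can compute in polynomial time an integer $N_F > 0$ such that $\mu_F \le v_p(N_F)$ at
      every prime~$p$.
\end{enumerate}
\end{Corollary}

\begin{proof}
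(1) The `if' part is clear. Conversely, suppose that \eqref{E:mu} is positive. For each~$i$,
either $l_i(w^{(0)}) > 0$ or $l_i(w^{(0)}) \ge l_i(w)$. Since $v(a_i(T)) \ge 0$, it follows that
$\mu_F(M_{w^{(0)}}T) > 0$. (This argument works for any~$R$.)

(2) Let $w \in \Z_{\ge 0}^{n+1}$ with $\Sigma w \le s_0$. The polynomials $\det T - 1$ and
$a_i(T)$ for $l_i(w) \le 0$ have no common complex zero; otherwise a one-parameter subgroup would
drive~${}^TF$ to zero. By the effective Nullstellensatz~\cite{Kol88}, $1$ is a combination of them
with multipliers of degree at most $\max\{3,d,n+1\}^{(n+1)^2}$. Solving a linear system and
clearing denominators, we find an integer $N_w > 0$ in the ideal they generate over~$\Z$. Let
$N_F$ be the product of the~$N_w$. For arbitrary~$w$, the set $\{i : l_i(w) \le 0\}$ is the same
as for~$w^{(0)}$. So for each $T \in \SL(n+1,R)$, it contains some~$i$ with
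$v_p(a_i(T)) \le v_p(N_F)$. Now use~\eqref{E:mu}.
\end{proof}

\begin{Algorithm} \label{A:min}
The input is a semistable form $F \in \Z[x_0,\ldots,x_n]$ and a prime~$p$.
\begin{enumerate}[(1)]
\item Replace $F$ by $p^{-v_p(F)}F$.
\item For $s = 1,\ldots,s_0$, use Proposition~\ref{P:search} to look for a lattice in the set
      $\CL(F,\lfloor ds/(n+1) \rfloor + 1,s)$.
\item If one is found, with Hermite normal form~$T$, replace $F$ by~${}^TF$ and go to~(1).
      Otherwise, return the accumulated matrix and exponent.
\end{enumerate}
\end{Algorithm}

\begin{proof}[Proof of Theorem~\ref{T:min}]
Let $F$ denote the original input. Each successful pass of Algorithm~\ref{A:min} increases the
value of~$\mu_F$ on the accumulated matrix by at least $1/(n+1)$. So there are at most
$(n+1)v_p(N_F)$ such passes. Each adds $O(ds_0\log p)$ bits to the length of the coefficients.
Hence the total time is polynomial. We divide the permitted error probability among the
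polynomially many calls. If no call misses a nonempty set, then the result is minimal by
Corollary~\ref{C:bounds}~(1).

The form~$F$ is minimal at all primes not dividing~$N_F$. The matrices and scalars used at~$p$ are
units at all other primes. So running the algorithm for each prime divisor of~$N_F$ in turn gives
a globally minimal model.
\end{proof}

\section{Determination of all minimal models} \label{S:all}

\begin{proof}[Proof of Theorem~\ref{T:all}]
By Theorem~\ref{T:min}, we can assume that $F$ is minimal. Let $R^{n+1}M_wT$ be another minimal
lattice, so that \eqref{E:mu} is zero. Let $w'$ be a partial sum of the decomposition in
Lemma~\ref{L:weights}. Then $l_i(w')$ lies between $0$ and~$l_i(w)$ for each~$i$. It follows that
$\mu_F(M_{w'}T) \ge 0$, so $R^{n+1}M_{w'}T$ is minimal as well. Thus, up to scaling, every minimal
lattice is reached from~$R^{n+1}$ by a chain of minimal lattices, each of index at most~$p^{s_0}$
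in the previous one.

So for each minimal lattice found, with associated primitive form~$F'$, we use
Proposition~\ref{P:search} to list $\CL(F',ds/(n+1),s)$ for all $s \le s_0$ such that $n+1$
divides~$ds$. We keep the lattices that are new up to scaling. The members of each of these sets
are minimal and pairwise non-proportional, so each set has at most~$N$ elements. There are at most
$Ns_0$ calls, and every matrix that occurs is a product of at most $N$ matrices with entries
bounded by~$p^{s_0}$. We allow error probability $\eps/(4j^2)$ in the $j$th call and $\eps/2$ in
the initial minimization.
\end{proof}

\section{Other kinds of models} \label{S:other}

Let $\Gamma = \GL(n_1) \times \ldots \times \GL(n_r)$, embedded block diagonally in $\GL(n+1)$.
Let $\Gamma$ act on a free $\Z$-module~$W$ of finite rank by matrices whose entries are integral
polynomials, homogeneous of degree~$d_j$ in the $j$th block. We assume that diagonal matrices act
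diagonally. For $F \in W$ and $T = (T_1,\ldots,T_r)$, we put
\[ \mu_F(T) = v({}^TF) - \sum_j \frac{d_j}{n_j}\, v(\det T_j) \,. \]
Semistability now refers to $\prod_j \SL(n_j)$. Lattices are direct sums over the blocks, and each
summand may be scaled separately.

\begin{Theorem}
Theorems \ref{T:min} and~\ref{T:all} hold for semistable $F \in W$ when $\Gamma$ is fixed and the
representation is part of the input.
\end{Theorem}

\begin{proof}
Put $d = \max\{2, \sum_j d_j\}$. Replace $U$ by $U \cap \Gamma$, the coefficients of a form by the
coordinates on~$W$, and $D_\xi$ by the action of the Lie algebra. In the definition of~$\CL$,
prescribe each $v(\det T_j)$. In Lemma~\ref{L:limit}, $\gamma$ is now block diagonal. So $M$ is a
direct sum, $S$ can be chosen block diagonal, and each block has unit determinant. Apart from this,
Sections \ref{S:rigid} to~\ref{S:ball} use only that the action is given by integral polynomials
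of degree at most~$d$. In Sections \ref{S:min} and~\ref{S:all}, $i$ runs through the weights of the
coordinates, and $l_i(w) = \langle i,w \rangle - \sum_j (d_j/n_j)\Sigma_jw$, where $\Sigma_j$ sums
over the $j$th block. The equation $\det T = 1$ is imposed on each block. The denominator $n+1$
is replaced by $(n+1)!$, which changes the bounds by factors depending only on~$n$.
\end{proof}

This covers tuples of forms of equal degree, such as intersections of quadrics, and the genus one
models of~\cite{Fis}. It also covers endomorphisms $f = [f_0,\ldots,f_n]$ of~${\mathbb P}^n$ of
degree at least~$2$, with ${}^Tf = f(xT)\operatorname{adj}(T)$. There it produces a conjugate with
minimal resultant; for $n = 1$, an algorithm is due to Bruin and Molnar~\cite{BM}.

\section{Proof of Theorem~\ref{T:limits}} \label{S:limits}

By Kempf's theorem~\cite{Kem}, a form over~$K$ that is not semistable is driven to zero by a
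one-parameter subgroup of $\SL(n+1)$ defined over~$K$. So if $\mu_F$ is bounded above, then $F$ is
semistable.

\begin{proof}[Proof of~\textup{(1)}]
We reduce from vertex cover. A similar passage to diagonal matrices underlies the NP-hardness of
slice rank~\cite{BILPS}.

Given a graph $(V,E)$ and a vertex cover~$C$, it is NP-hard to decide whether a smaller cover
exists. (To test a graph for an independent set of size~$r$, add $r-1$ new vertices adjacent to
exactly the old ones, and let $C$ consist of the old vertices.) Let $\alpha$ be the indicator
function of~$C$. We take three variables for each vertex and each edge, so
$n+1 = 3(\#V + \#E)$, and set
\begin{align*}
 F_C = \sum_{a \in V} p^{\alpha_a} x_{a1}x_{a2}x_{a3} &+ \sum_{f \in E} y_{f1}y_{f2}y_{f3} \\
   &+ \sum_{f = \{a,a'\} \in E} \bigl(p^{\alpha_a + \alpha_{a'} - 1} x_{a1}x_{a'1}y_{f1}
       + x_{a2}x_{a'2}y_{f2} + x_{a3}x_{a'3}y_{f3}\bigr) \,.
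\end{align*}
Let $C_0$ be a smallest cover. We claim that $\max \mu_{F_C} = 3(\#C - \#C_0)/(n+1)$. This shows
that $F_C$ is semistable, and that it is minimal exactly when $C$ is a smallest cover. The value
is attained by scaling the~$x_{a1}$ so as to turn $F_C$ into~$F_{C_0}$.

For the upper bound, give $x_{a1}$ and~$x_{a2}$ generic integer weights, and determine the weights
of the other variables by requiring that every monomial of~$F_C$ has weight zero. The weights of
all variables are then distinct; we order the variables by increasing weight. For $T = uM_\lambda$
with $u \in U(\Q)$, the part of weight zero of~${}^TF_C$ is~${}^{M_\lambda}F_C$. Hence
$\mu_{F_C}(T) \le \mu_{F_C}(M_\lambda)$.

In the primitive multiple of~${}^{M_\lambda}F_C$, let $\sigma_a$ and~$\sigma_f$ be the valuations
of the coefficients in the first two sums. These monomials partition the variables, so
\[ \sum_a \sigma_a + \sum_f \sigma_f = \#C - \frac{n+1}{3}\,\mu_{F_C}(M_\lambda) \,. \]
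For $f = \{a,a'\}$, the product of the terms belonging to $a$, $a'$ and~$f$ in the first two sums
is $p$ times the product of the three terms for~$f$ in the last sum. So
$\sigma_a + \sigma_{a'} + \sigma_f \ge 1$. The vertices with $\sigma_a > 0$, together with one end
of each edge with $\sigma_f > 0$, therefore form a cover. So the left-hand side is at
least~$\#C_0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of~\textup{(2)}]
Let $G$ be a nonzero form of degree~$d$ in $r \ge 2$ variables over~$\Q$. In $n+1 = dr$ variables,
arranged in $d$ blocks, put
\[ F = G(x^{(0)}) + t\,G(x^{(1)}) + \ldots + t^{d-1}G(x^{(d-1)}) \,. \]
If $G$ has a nontrivial rational zero, we can assume that it is $[1,0,\ldots,0]$. Multiplying the
other $r-1$ variables of the first block by~$t$ gives $\mu_F \ge 1/r$, so $F$ is not minimal.

If $G$ has no such zero, then $v(F(x)) = \min_i\bigl(i + d\,v(x^{(i)})\bigr)$ for all
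$x \in K^{n+1}$. So if $v({}^TF) = e$, then each row~$x$ of~$T$ satisfies
$v(x^{(i)}) \ge \lceil (e-i)/d \rceil$. These $d$ numbers add up to~$e$. Hence $v(\det T) \ge re$
and $\mu_F(T) \le 0$. Thus $F$ is minimal, and in particular semistable.

Semistability is decidable by elimination theory. So a minimality test for semistable forms
decides whether a form over~$\Q$ has a nontrivial rational zero. This problem is equivalent to
Hilbert's tenth problem over~$\Q$; see~\cite[\S7.4]{Mat}. Conversely,
Corollary~\ref{C:bounds}~(1), applied over~$\Q[t]_{(t)}$, expresses non-minimality as the
solvability of one of finitely many polynomial systems over~$\Q$, whose unknowns are the
coefficients of a matrix in Hermite normal form.
\end{proof}

\end{document}
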